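\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\makeatletter
\let\c@equation\c@theorem
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\hspace{1em}}
\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\labelenumii}{(\roman{enumii})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bfL}{\mathbf L}
\newcommand{\Lone}{\mathbf L\langle 1\rangle}
\newcommand{\aut}{\operatorname{aut}}
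\newcommand{\hoaut}{\operatorname{ho-aut}_{\pi}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\Wh}{\operatorname{Wh}}

\begin{document}

\title{Topological rigidity of sphere bundles\\ over aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Following Kreck and L\"uck, a closed oriented manifold $M$ is called Borel if every homotopy equivalence $N\to M$ of manifolds agrees on fundamental groups with a homeomorphism. Let $K$ be an aspherical $k$-manifold whose fundamental group satisfies the Farrell--Jones Conjecture. We give a necessary and sufficient condition for an $S^d$-bundle over $K$ to be Borel, for all $k$ and all $d\ge2$ with $k+d\ge5$. It always holds for $k\le3$, which corrects a theorem of Kreck and L\"uck, and it never holds for $k=4$. For $d\ge k$ it says that every fiber homotopically trivial stable topological bundle over $K$ is trivial. We express this through cohomology, Adams operations and Kervaire classes, and evaluate it completely for $k\le7$. The same condition governs a class of manifolds whose higher homotopy groups vanish up to the middle dimension.
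\end{abstract}

\setcounter{section}{-1}
\section{Introduction and Statement of Results}

We ask which sphere bundles over aspherical manifolds are determined up to homeomorphism by their homotopy type. For the aspherical manifolds themselves this is the subject of the Borel Conjecture. For other manifolds one has to allow for self-equivalences which are not homotopic to homeomorphisms. The appropriate notion is due to Kreck and L\"uck \cite{KL}.

\begin{convention}
Manifolds are topological and connected, and they are closed unless a boundary is mentioned. They are oriented, except that the base $K$ of a bundle may be non-orientable. Homotopy equivalences and homeomorphisms of oriented manifolds preserve orientations. Sphere bundles have structure group $\operatorname{Homeo}(S^d)$ and need not have a section.
\end{convention}

\begin{definition}[Borel manifolds]
Call two homotopy equivalences of manifolds $f_i\colon N_i\to M$, $i=0,1$, equivalent if there is a homeomorphism $h\colon N_0\to N_1$ for which $f_1h$ and $f_0$ induce the same map on fundamental groups up to conjugation. Let $\cB(M)$ be the set of equivalence classes. Requiring $f_1h\simeq f_0$ instead gives the structure set $\cS(M)$. The manifold $M$ is \emph{Borel} if $\cB(M)$ has one element, and \emph{strongly Borel} if $\cS(M)$ has one element.
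\end{definition}

As in \cite{KL}, the \emph{Farrell--Jones Conjecture} for a torsionfree group $\pi$ means that $\Wh(\pi)$ and the groups $\widetilde K_i(\Z\pi)$, $i\le0$, vanish and that the assembly map $H_*(B\pi;\bfL)\to L_*(\Z\pi)$ is bijective. It is a theorem for the fundamental groups of aspherical manifolds of dimension $\le3$ \cite{BFL} and for torsionfree CAT(0)-groups \cite{BL}.

\begin{problem}[Sphere bundles]\label{pro}
Let $K$ be an aspherical manifold of dimension $k$. Let $S^d\to E\xrightarrow{p}K$ be a fiber bundle with $E$ oriented, $d\ge2$ and $k+d\ge5$. When is $E$ Borel?
\end{problem}

Kreck and L\"uck prove that $E$ is Borel if $k\le2$ \cite[Theorem 0.6]{KL}. For $k=3$ they address the Borel property of the products $K\times S^d$ with $d\ge7$ and $d\equiv0,3 \bmod 4$ \cite[Theorem 0.8]{KL}. For general $k$ they find a necessary condition on the rational homology of $K$, assuming a section and a restriction on $d$ \cite[Theorem 0.20]{KL}. (We use the numbering of the arXiv version.) We know of no later progress on the problem. In low dimensions the answer depends only on $k$.

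\begin{theorem}[Bases of dimension $\le4$]\label{the:low}
Let $E\to K$ be as in Problem~\ref{pro}.
\begin{enumerate}
\item If $k\le3$, then $E$ is Borel. It is strongly Borel if and only if $H^2(K;\Z/2)=0$.
\item If $k=4$ and $\pi_1(K)$ satisfies the Farrell--Jones Conjecture, then $E$ is not Borel.
\end{enumerate}
\end{theorem}

\begin{remark}[A correction]
Assertion (a) contradicts \cite[Theorem 0.8(c)]{KL}, which states that $K\times S^d$ is not Borel if $k=3$, $H_1(K;\Z/2)\neq0$, $4\mid d$ and $d\ge8$. That statement is false, as one can already see for $K=T^3$. By \cite[Theorem 0.6]{KL} the non-trivial element of $\cS(T^2\times S^d)$ is a self-equivalence. Crossing it with $S^1$ in three ways gives self-equivalences whose composites exhaust $\cS(T^3\times S^d)\cong(\Z/2)^3$.

The proof in \cite{KL} performs surgery on a normal map $(K\times S^d)\#(S^1\times A)\to K\times S^d$, where $A$ is a Kervaire manifold, in order to reach a homotopy equivalence. However, the surgery obstruction of this map is the assembly of the non-zero class of $S^1$ in $H_1(K;L_{d+2}(\Z))$, and so does not vanish.
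\end{remark}

To state the general answer we use the fibration sequence of infinite loop spaces $SG\xrightarrow{j}G/TOP\to BSTOP\to BSG$, with the structures given by Whitney sum \cite{BV}. For a finite connected complex $X$ put
\[
\cT(X)=\coker\bigl([X,SG]\xrightarrow{j}[X,G/TOP]\bigr)\cong\ker\bigl([X,BSTOP]\to[X,BSG]\bigr).
\]
This is the group of stable topological bundles over $X$ that are fiber homotopically trivial. Let $\aut(E)$ be the group of fiber homotopy classes of self-maps of $E$ over $\id_K$ which have degree one on the fibers. Stabilization defines a homomorphism $\sigma\colon\aut(E)\to[K,SG]$; see Section~\ref{sec:bundles}. Our main result is the following.

\begin{theorem}[Sphere bundles over aspherical manifolds]\label{the:main}
Let $E\to K$ be as in Problem~\ref{pro}, and assume the Farrell--Jones Conjecture for $\pi_1(K)$.
\begin{enumerate}
\item There are bijections
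\[
\cS(E)\cong[K,G/TOP],\qquad \cB(E)\cong\coker\bigl(j\sigma\colon\aut(E)\to[K,G/TOP]\bigr).
\]
In particular, $E$ is Borel if and only if $j\sigma$ is onto.
\item The set $\cB(E)$ maps onto $\cT(K)$ with finite fibers. So if $E$ is Borel, then $\cT(K)=0$.
\item If $d\ge k$, then $\cB(E)\cong\cT(K)$. So in this range $E$ is Borel if and only if $\cT(K)=0$, whatever the bundle and the value of $d$.
\end{enumerate}
If $p$ has a section, then the implication ``$E$ is Borel $\Rightarrow\cT(K)=0$'' holds without the Farrell--Jones Conjecture.
\end{theorem}

Next we say when $\cT(X)$ vanishes. Let $\kappa_{4i-2}\in H^{4i-2}(G/TOP;\Z/2)$ be the Kervaire classes.

\begin{theorem}[Vanishing of $\cT$]\label{the:T}
Let $X$ be a finite connected complex.
\begin{enumerate}
\item The group $\cT(X)$ is finitely generated of rank $\sum_{i\ge1}\dim H^{4i}(X;\Q)$.
\item It is zero if and only if the following three conditions hold.
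\begin{enumerate}
\item For $i\ge1$ the group $H^{4i}(X;\Z)$ is finite of odd order, and $H^{4i-2}(X;\Z/2)=0$ unless $i$ is a power of two.
\item For each odd prime $p$ the Adams operation $\psi^r$ is the identity on $\widetilde{KO}{}^0(X)\otimes\Z_{(p)}$. Here $r$ is a positive integer generating $(\Z/p^2)^\times$.
\item For every choice of classes $x_l\in H^{2^l-2}(X;\Z/2)$, $l\ge2$, there is a map $g\colon X\to SG$ with $(jg)^*\kappa_{2^l-2}=x_l$ for all $l$.
\end{enumerate}
\item If $\dim X\le7$, then $\cT(X)=0$ if and only if $3\cdot H^4(X;\Z)=0$ and $x^2=0$ for all $x\in H^2(X;\Z/2)$.
\item If $X$ is stably a wedge of spheres, then $\cT(X)=0$ if and only if $H^m(X;\Z)=0$ for all even $m>0$ other than $2,6,14,30,62,126$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Bases of higher dimension]\label{cor:high}
Assume the hypotheses of Theorem~\ref{the:main}.
\begin{enumerate}
\item If $E$ is Borel and $k$ is even, then $k+2$ is a power of two.
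\item Let $K$ be orientable and $d\ge k$. For $k=5,6$ the manifold $E$ is Borel if and only if $3\cdot H_{k-4}(K;\Z)=0$. For $k=7$ it is Borel if and only if $3\cdot H_3(K;\Z)=0$ and $x^2=0$ for all $x\in H^2(K;\Z/2)$.
\end{enumerate}
\end{corollary}

One might hope that $\cT(K)=0$ is sufficient for all $d\ge2$. This is false, even for products.

\begin{theorem}[Dependence on the fiber]\label{the:example}
Let $\Sigma$ be a hyperbolic integral homology $3$-sphere. Then $\Sigma\times\Sigma\times S^d$ is Borel for $d\ge4$. It is not Borel for $d=2,3$, where $\cB$ has exactly two elements.
\end{theorem}

Our method is not tied to bundles. The next result extends \cite[Theorem 0.18(b)]{KL}, which concerns $5$-manifolds with $\pi_2=0$ and a surface group as fundamental group, to all dimensions and to much more general groups.

\begin{theorem}[Vanishing homotopy up to the middle dimension]\label{the:middle}
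Let $M$ be a manifold of dimension $n\ge5$ with $\pi_i(M)=0$ for $2\le i\le n/2$. Suppose that $\pi=\pi_1(M)$ satisfies the Farrell--Jones Conjecture and has a finite classifying complex $B\pi$ of dimension $k<n/2$. Then
\[
\cS(M)\cong[B\pi,G/TOP],\qquad\cB(M)\cong\cT(B\pi).
\]
Hence the Borel property of $M$ depends only on $\pi$, and it always holds if $k\le3$.
\end{theorem}

In this class of manifolds every homology type occurs for $B\pi$, and the Kervaire invariant problem is part of the answer.

\begin{corollary}[Relation to the Kervaire invariant]\label{cor:kervaire}
Let $Y$ be a finite connected simplicial complex. For all large $n$ there is an $n$-manifold $M$ as in Theorem~\ref{the:middle} with $H_*(B\pi;\Z)\cong H_*(Y;\Z)$ and $\cB(M)\cong\cT(Y)$. For $Y=S^m$ this manifold is Borel if and only if $m$ is odd or $m\in\{2,6,14,30,62,126\}$.
\end{corollary}

\begin{remark}[What remains open]
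For $k\ge5$ and $d<k$ the criterion of Theorem~\ref{the:main}(a) is a problem in unstable homotopy theory, which we do not solve in general. Nor do we evaluate condition (iii) of Theorem~\ref{the:T}(b) for arbitrary $X$. The four-dimensional case of $S^2$-bundles over surfaces is not treated.
\end{remark}

\begin{remark}[Sources of the methods]
The plan of computing $\cS(E)$ and then producing self-equivalences is that of \cite{KL}, where $\cS(E)$ is found for bundles with a section. Lemma~\ref{lem:FJ} and Theorem~\ref{the:boundary}(a) are standard surgery theory. In essence they are the uniqueness and existence theorems for aspherical manifolds with boundary of Davis and Hillman \cite{DH}.

Normal invariants of tangential equivalences are studied through $SG$ by Madsen, Taylor and Williams \cite{MTW}. Theorem~\ref{the:middle} is close in spirit to Wall's classification of stable thickenings \cite{W66}, to the use of their boundaries by Kreck and Schafer \cite{KSch}, and to Klein's fiberwise approach to Poincar\'e embeddings \cite{Kl}. Theorem~\ref{the:T} is deduced from deep known results on the map $j$, which are quoted in Section~\ref{sec:T}.
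\end{remark}

\noindent The sections are the following.\\[1mm]
\begin{tabular}{ll}
\ref{sec:boundary}. & The Structure Set of the Boundary of an Aspherical Manifold\\
\ref{sec:self}. & Fiberwise Self-homotopy Equivalences\\
\ref{sec:bundles}. & Sphere Bundles\\
\ref{sec:T}. & Fiber Homotopically Trivial Bundles\\
\ref{sec:low}. & Bases of Low Dimension\\
\ref{sec:middle}. & Vanishing Homotopy up to the Middle Dimension\\
& References
\end{tabular}

\section{The Structure Set of the Boundary of an Aspherical Manifold}\label{sec:boundary}

Let $W$ be a compact oriented aspherical manifold of dimension $n+1\ge6$. Suppose that its boundary $M$ is non-empty and connected, and that $\pi_1(M)\to\pi_1(W)=\pi$ is bijective. Denote by $\cS(W,M)$ the structure set of homotopy equivalences of pairs $F\colon(W',M')\to(W,M)$.

We recall the normal invariant $\eta(F)\in[W,G/TOP]$. For a bundle $\zeta$ over $W$ let $T(\zeta)$ be its Thom space modulo that of $\zeta|_M$. Let $c_W\in\pi_*(T(\nu_W))$ be the collapse class of the stable normal bundle. Choose a bundle map $b\colon\nu_{W'}\to\zeta$ over $F$. By the uniqueness of the Spivak fibration \cite[I.4]{Br72}, there is a stable fiber homotopy equivalence $t\colon\nu_W\to\zeta$, unique up to fiber homotopy, with
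\begin{equation}\label{eq:ni}
T(t)_*c_W=T(b)_*c_{W'}.
\end{equation}
The pair $(\zeta-\nu_W,t)$ represents $\eta(F)$. Its image in $[W,BSTOP]$ is $(F^{-1})^*\nu_{W'}-\nu_W$. We fix signs so that $\eta(F)=j(g)$ when $\zeta=\nu_W$ and $t$ is the automorphism given by $g\in[W,SG]$. Normal invariants are compatible with restriction to the boundary, and they obey the composition formula \cite[Lemma 2.5]{MTW} (see also \cite{R09})
\begin{equation}\label{eq:comp}
\eta(F\circ F')=\eta(F)+(F^{-1})^*\eta(F').
\end{equation}

For the rest of this section we assume the Farrell--Jones Conjecture for $\pi$.

\begin{lemma}\label{lem:FJ}
\begin{enumerate}
\item Every element of $L_{n+1}(\Z\pi)$ is the surgery obstruction of a normal map $V\to W$ which is a homeomorphism on the boundary.
\item A homotopy equivalence $W'\to W$ which is a homeomorphism on the boundary is homotopic to a homeomorphism relative to the boundary.
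\item The normal invariant of a homotopy equivalence $N\to M$ extends over $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lone$ be the $1$-connective cover of $\bfL$. The cofiber of $\Lone\to\bfL$ has its homotopy in degrees $\le0$, and $W$ has no homology above degree $n$. Therefore the assembly map
\[
A_m\colon H_m(W;\Lone)\to H_m(W;\bfL)\cong L_m(\Z\pi)
\]
is injective for $m\ge n$ and bijective for $m\ge n+1$. By \cite[\S\S17, 18]{R92}, Poincar\'e duality identifies the surgery obstruction maps of $W$ and $W\times[0,1]$, relative to the boundary, with $A_{n+1}$ and $A_{n+2}$. This gives (a), and the surgery exact sequence gives (b).

The same duality identifies the restriction $[W,G/TOP]\to[M,G/TOP]$ with the first map in the exact sequence
\[
H_{n+1}(W,M;\Lone)\to H_n(M;\Lone)\to H_n(W;\Lone).
\]
The surgery obstruction map of $M$ is the second map followed by $A_n$. Since $A_n$ is injective, (c) follows.
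\end{proof}

Let $\hoaut(M)$ be the group of homotopy classes of self-equivalences of $M$ which induce the identity on $\pi$ up to conjugation. It acts on $\cS(M)$ by composition, with orbit set $\cB(M)$.

\begin{theorem}\label{the:boundary}
\begin{enumerate}
\item The restriction $\cS(W,M)\to\cS(M)$ and the normal invariant $\cS(W,M)\to[W,G/TOP]$ are bijective. Let $\rho\colon\cS(M)\to[W,G/TOP]$ be the resulting bijection.
\item For $\phi\in\hoaut(M)$ and $f\in\cS(M)$ we have $\rho(\phi f)=\rho(\phi)+\rho(f)$. Consequently
\[
\cB(M)\cong[W,G/TOP]\big/\rho(\hoaut(M)).
\]
\item The subgroup $\rho(\hoaut(M))$ is contained in $j[W,SG]$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The normal invariant is bijective by the $\pi$-$\pi$ theorem \cite[Theorem 3.3]{W99}, in its topological version \cite{KS}.

Suppose that $F_0$ and $F_1$ have the same restriction in $\cS(M)$. Then $F_1^{-1}F_0$ can be deformed to be a homeomorphism on the boundary. By Lemma~\ref{lem:FJ}(b), applied to the source of $F_1$, we get $F_0=F_1$ in $\cS(W,M)$.

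Now let $f\colon N\to M$ be a homotopy equivalence. By Lemma~\ref{lem:FJ}(c) there is an element $F_1\colon(W_1,N_1)\to(W,M)$ whose restriction to the boundary has normal invariant $\eta(f)$. Replacing $(W,M)$ by $(W_1,N_1)$ and using \eqref{eq:comp}, we may assume that $\eta(f)=0$. Choose a normal bordism $U\to M\times[0,1]$ from $\id_M$ to $f$, with obstruction $a\in L_{n+1}(\Z\pi)$. Choose $V\to W$ as in Lemma~\ref{lem:FJ}(a) with obstruction $-a$. The union $V\cup U\to W\cup M\times[0,1]$ restricts to $f$ on the boundary and has obstruction zero. Surgery in the interior turns it into a homotopy equivalence of pairs extending $f$.

(b) Let $i\colon M\to W$ be the inclusion. Since $W$ is aspherical, $i\phi\simeq i$. By homotopy extension, $\phi$ extends to a self-equivalence $\widehat\phi$ of $(W,M)$ which is homotopic to the identity as a map $W\to W$. If $F$ extends $f$, then $\widehat\phi F$ extends $\phi f$, and \eqref{eq:comp} gives $\eta(\widehat\phi F)=\eta(\widehat\phi)+\eta(F)$. So $\rho$ is a homomorphism on $\hoaut(M)$, and the orbits are the cosets of its image.

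(c) The image of $\eta(\widehat\phi)$ in $[W,BSTOP]$ is $(\widehat\phi^{-1})^*\nu_W-\nu_W=0$.
\end{proof}

\section{Fiberwise Self-homotopy Equivalences}\label{sec:self}

In this section we compute the normal invariants of certain self-equivalences, and then construct such self-equivalences.

Let $SG_q$ be the monoid of degree one self-maps of $S^{q-1}$, and $SF_q$ the monoid of pointed degree one self-maps of $S^q$. Both approximate $SG$ as $q$ grows. We regard a map $g\colon X\to SF_N$ as a fiberwise self-map of $X\times S^N$.

Let $p\colon P\to X$ be a fibration with mapping cylinder $r\colon Z\to X$. Collapsing $P_x\subset Z_x$ to a point in each fiber gives the fiberwise unreduced suspension $SP\to X$, which we point by the collapsed points. A fiberwise self-map $f$ of $P$ induces fiberwise self-maps $\widehat f$ of $(Z,P)$ and $Sf$ of $SP$.

\begin{definition}
A fiber homotopy equivalence $f\colon P\to P$ is \emph{stably multiplication by} $g\colon X\to SF_N$ if the self-maps $\id_{S^N}\wedge Sf$ and $g\wedge\id_{SP}$ of $S^N\wedge_XSP$ are fiberwise pointed homotopic.
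\end{definition}

\begin{lemma}\label{lem:normal}
Let $(W,M)$ be a compact oriented manifold with boundary, identified with $(Z,P)$ by a homotopy equivalence of pairs. If $f$ is stably multiplication by $g$, then $\widehat f$ has degree one, and $\eta(\widehat f)=j(g)$ in $[W,G/TOP]=[X,G/TOP]$.
\end{lemma}

\begin{proof}
Write $\nu_W=r^*(\nu\oplus\varepsilon^N)$ for a bundle $\nu$ over $X$. Let $S^\nu$ be the fiberwise one-point compactification of $\nu$. Then
\[
T(\nu_W)=\bigl(S^\nu\wedge_XS^N\wedge_XSP\bigr)/X .
\]
Since $r\widehat f=r$, the map $\widehat f$ is covered by the bundle map $b\colon\nu_W\to\nu_W$ which is the identity on $\nu\oplus\varepsilon^N$. The induced map $T(b)$ is $\id\wedge\id\wedge Sf$. By hypothesis this is homotopic to $\id\wedge g\wedge\id$. The latter is $T(t)$, where $t$ is the fiber homotopy automorphism of $\nu_W$ given by $g$.

As $t$ has degree one on the fibers, $T(b)$ is the identity on the top homology. So $\widehat f$ has degree one. Moreover $t$ satisfies \eqref{eq:ni}, and hence $\eta(\widehat f)=j(g)$.
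\end{proof}

\begin{lemma}\label{lem:freud}
Suppose that $p$ has a section and $(d-1)$-connected fibers, where $d\ge2$. Suppose that $(P,X)$ has the homotopy type of a relative complex of dimension $\le2d-1$. Then for every $g\colon X\to SF_N$ there is a fiber homotopy equivalence of $P$ which is stably multiplication by $g$.
\end{lemma}

\begin{proof}
This is an instance of the fiberwise suspension theorem (compare \cite{CJ}). We may assume that the section is a fiberwise cofibration. By Freudenthal's theorem the map
\[
e\colon P\to\Omega^N_X(S^N\wedge_XP)
\]
is $(2d-1)$-connected on the fibers. By obstruction theory the adjoint of $g\wedge\id_P$ is fiberwise pointed homotopic to $ef$ for some fiberwise pointed map $f\colon P\to P$. Thus $\id_{S^N}\wedge f\simeq g\wedge\id_P$.

It follows that $f$ is the identity on the homology of the fibers. These are simply connected, so $f$ is a fiber homotopy equivalence. Finally, the collapse map $SP\to S^1\wedge_XP$ is a fiberwise equivalence, natural for pointed maps. Suspending the homotopy once therefore proves the claim.
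\end{proof}

\section{Sphere Bundles}\label{sec:bundles}

Here we prove Theorem~\ref{the:main}. We begin with the definition of $\sigma$.

Fix $N\ge k+2$. Let $SG(E)\to K$ be the bundle whose fiber over $x$ is the monoid of degree one self-maps of $E_x$. Its homotopy classes of sections form the group $\aut(E)$. Let $\mathcal F\to K$ be the bundle of pointed degree one self-maps of the spheres $S^N\wedge SE_x$. There are maps of bundles of monoids
\[
SG(E)\xrightarrow{\ \alpha\ }\mathcal F\xleftarrow{\ \beta\ }K\times SF_N,\qquad\alpha(f)=\id\wedge Sf,\quad\beta(g)=g\wedge\id .
\]
On the fibers these are the stabilization maps $SG_{d+1}\to SF_{N+d+1}\leftarrow SF_N$. The second is $(N-1)$-connected. Hence $\beta$ identifies $[K,SG]=[K,SF_N]$ with the group of homotopy classes of sections of $\mathcal F$. We put
\[
\sigma=\beta_*^{-1}\alpha_*\colon\aut(E)\to[K,SG].
\]
By construction, $f$ is stably multiplication by $\sigma(f)$. For a product bundle, $\sigma$ is the stabilization $[K,SG_{d+1}]\to[K,SG]$.

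\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $W$ be the mapping cylinder of $p$. It is a $D^{d+1}$-bundle over $K$, and hence a compact aspherical manifold of dimension $\ge6$ with boundary $E$. Since $d\ge2$, the map $\pi_1(E)\to\pi_1(W)$ is bijective. In particular $W$ is orientable. So Section~\ref{sec:boundary} applies.

(a) Theorem~\ref{the:boundary}(a) gives $\cS(E)\cong[K,G/TOP]$. Let $\phi\in\hoaut(E)$. Then $p\phi\simeq p$ because $K$ is aspherical. By homotopy lifting we can arrange that $p\phi=p$. The degree of $\phi$ on the fibers equals its degree on $E$, which is one. Thus the natural map $\aut(E)\to\hoaut(E)$ is onto. By Lemma~\ref{lem:normal} its composite with $\rho$ is $j\sigma$. Now apply Theorem~\ref{the:boundary}(b).

(b) The image of $j\sigma$ lies in $j[K,SG]$. This group is finite, since the homotopy groups of $SG$ are finite.

(c) We use the classical fact that $SG_{d+1}\to SG$ is $d$-connected. (For $d\ge2$ the pair $(SO,SO(d+1))$ is $d$-connected, and $SG_{d+1}/SO(d+1)\to SG/SO$ is $(2d-1)$-connected \cite{Ha}.) If $d\ge k$, obstruction theory shows that every section of $\mathcal F$ lifts up to homotopy through $\alpha$. So $\sigma$ is onto, and $\coker(j\sigma)=\cT(K)$.

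For the last assertion we drop the Farrell--Jones Conjecture and suppose that $p$ has a section and that $E$ is Borel. Let $z\in[K,G/TOP]$. The $\pi$-$\pi$ theorem gives a homotopy equivalence $F\colon(W',E')\to(W,E)$ with $\eta(F)=z$. Since $E$ is Borel, $F|_{E'}\simeq\phi h$ for a homeomorphism $h$ and some $\phi\in\aut(E)$. Comparing normal invariants on $E$ and using Lemma~\ref{lem:normal}, we get $p^*z=p^*j\sigma(\phi)$. The section makes $p^*$ injective, so $z$ lies in the image of $j$.
\end{proof}

\section{Fiber Homotopically Trivial Bundles}\label{sec:T}

This section contains the proof of Theorem~\ref{the:T}. We need the following known results.

\begin{enumerate}
\item[(1)] (Sullivan, Kirby--Siebenmann; see \cite[Chapter 7]{MM}.) There is an equivalence
\[
(G/TOP)_{(2)}\simeq\prod_{i\ge1}K(\Z_{(2)},4i)\times K(\Z/2,4i-2)
\]
whose components in the degrees $4i-2$ are the Kervaire classes.

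\item[(2)] (Brumfiel--Madsen--Milgram \cite{BMM}; see also \cite[Theorem 8.7]{CH}.) Let $m>0$ be even, with $m+2$ not a power of two. Then there is a class $u_m\in H^m(G/TOP;\Z/2)$ with $j^*u_m=0$ which is non-zero on a generator of $\pi_m(G/TOP)$. In terms of the mod $2$ surgery classes $\kappa_m$, one can take $\kappa_m+Sq^2\kappa_{m-2}$ if $m$ is a power of two, and $\kappa_m$ otherwise. For $m=4$ this is the Kirby--Siebenmann class.

\item[(3)] (Sullivan; see \cite[Chapters 4 and 5]{MM} and \cite[Chapter V]{May}.) Localize at an odd prime $p$, and let $r$ generate $(\Z/p^2)^\times$. There is an equivalence $G/TOP\simeq BSO_\otimes$ which takes $j$ to the map induced by the unit of $KO$. This map lifts to the homotopy fiber $J_\otimes$ of $\psi^r/1\colon BSO_\otimes\to BSO_\otimes$, and the lift $SG\to J_\otimes$ has a homotopy section.

\item[(4)] For $m\equiv2\bmod4$ the map $\pi_m(j)\colon\pi_m^s\to\Z/2$ is the Kervaire invariant. It is onto exactly for $m=2,6,14,30,62,126$ \cite{Br69,MT,BJM,HHR,LWX}.
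\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{the:T}]
(a) The group $[X,SG]$ is finite. The group $[X,G/TOP]$ is finitely generated, and rationally it is $\bigoplus_{i\ge1}H^{4i}(X;\Q)$.

\smallskip
(b) We check the surjectivity of $j\colon[X,SG]\to[X,G/TOP]$ one prime at a time.

Let $p$ be odd. By (3), the localized map has target $1+\widetilde{KO}{}^0(X)\otimes\Z_{(p)}$, and its image consists of the elements fixed by $\psi^r$. So surjectivity at all odd primes is condition (ii).

Suppose that $j$ is onto at the prime $2$. Let $m$ be as in (2), let $\Gamma=\pi_m(G/TOP)_{(2)}$, and let $y\in H^m(X;\Gamma)$. Using (1), form the composite
\[
z\colon X\xrightarrow{\ y\ }K(\Gamma,m)\to(G/TOP)_{(2)} .
\]
The class $u_m$ restricts to the mod $2$ fundamental class of $K(\Gamma,m)$. So $z^*u_m$ is the mod $2$ reduction of $y$. It vanishes, because $z$ lifts to $SG_{(2)}$. For $m\equiv2\bmod4$ this says that $H^m(X;\Z/2)=0$. For $4\mid m$ it says that the finitely generated $\Z_{(2)}$-module $H^m(X;\Z_{(2)})$ is $2$-divisible, and hence zero. Thus (i) holds.

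If (i) holds, then by (1) the Kervaire classes give a bijection from $[X,(G/TOP)_{(2)}]$ to $\prod_{l\ge2}H^{2^l-2}(X;\Z/2)$. The finite group $[X,SG]$ maps onto its localization. So, given (i), surjectivity at $2$ is condition (iii).

\smallskip
(c) The first $k$-invariant of $G/TOP$ that is non-trivial lies in degree $9$, by (1) and (3). So there is an $8$-connected map
\[
(\kappa_2,\ell,\kappa_6)\colon G/TOP\to K(\Z/2,2)\times K(\Z,4)\times K(\Z/2,6).
\]
Hence every pair $(x,y)\in H^2(X;\Z/2)\times H^4(X;\Z)$ has the form $(z^*\kappa_2,z^*\ell)$ for some $z\colon X\to G/TOP$. Also $\ell$ generates $H^4(G/TOP;\Z)\cong\Z$, because $H^4(K(\Z/2,2);\Z)=0$.

Let $B$ be the $2$-connected cover of $BSTOP$. The map $G/TOP\to BSTOP$ lifts to $B$, since $w_2$ is a fiber homotopy invariant. Recall that $TOP/PL\simeq K(\Z/2,3)$, that $PL/O$ is $6$-connected, and that $\pi_4(BTOP)\cong\Z\oplus\Z/2$ \cite{KS}. So $\pi_4(B)$ is the only non-trivial homotopy group of $B$ in degrees $\le7$. We obtain an isomorphism
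\[
(q,\ks)\colon[X,B]\xrightarrow{\ \cong\ }H^4(X;\Z)\oplus H^4(X;\Z/2).
\]
Here $\ks$ is the Kirby--Siebenmann class and $q$ restricts to $p_1/2$ on $BSpin$.

The map $\pi_4(G/PL)\to\pi_4(BPL)=\pi_4(BO)$ is multiplication by $\pm24$, and $\pi_4(G/PL)$ has index two in $\pi_4(G/TOP)$. Hence $q$ pulls back to $\pm12\ell$. The class $\ks$ pulls back to $\overline\ell+\kappa_2^2$, where the bar denotes reduction mod $2$ \cite{KS}. So the bundle underlying $z$ has a lift to $B$ with invariants
\[
(\pm12y,\ \overline y+x^2).
\]

If $3\cdot H^4(X;\Z)=0$ and all squares $x^2$ vanish, then these invariants are zero for every $z$. Therefore $\cT(X)=0$.

Conversely, suppose that $\cT(X)=0$. Then all these bundles are trivial, so $\overline y+x^2=0$ for all $x$ and $y$. Taking $y=0$ gives $x^2=0$. Taking $x=0$ shows that $H^4(X;\Z)$ is finite of odd order. The kernel of $[X,B]\to[X,BSTOP]$ is a quotient of $H^1(X;\Z/2)$, so $24y=0$ for all $y$. Hence $3y=0$.

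\smallskip
(d) Since $j$ is an infinite loop map, $\cT(X)$ depends only on the suspension spectrum of $X$, and it turns wedges into direct sums. The group $\cT(S^m)=\coker\pi_m(j)$ is zero for odd $m$ and infinite cyclic for $4\mid m$. For $m\equiv2\bmod4$ it is given by (4).
\end{proof}

\section{Bases of Low Dimension}\label{sec:low}

We now deduce Theorem~\ref{the:low}, Corollary~\ref{cor:high} and Theorem~\ref{the:example}.

\begin{proof}[Proof of Theorem~\ref{the:low}]
(a) The Farrell--Jones Conjecture holds for $\pi_1(K)$, so Theorem~\ref{the:main} applies. The class $\kappa_2$ gives a bijection $[K,G/TOP]\cong H^2(K;\Z/2)$. This proves the statement about strongly Borel manifolds. By Theorem~\ref{the:T}(c) we have $\cT(K)=0$, so $E$ is Borel if $d\ge k$.

The case $k=3$, $d=2$ remains. We first show that $\pi_2(SG_3)\to\pi_2(SG)$ is bijective. The fibration $SF_2\to SG_3\to S^2$ gives an exact sequence
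\[
\pi_4(S^2)\to\pi_2(SG_3)\to\pi_2(S^2)\to\pi_3(S^2).
\]
The last map sends the generator $\iota$ to $\pm[\iota,\iota]$ and is injective. So $\pi_2(SG_3)$ is a quotient of $\pi_4(S^2)$. The group $\pi_4(S^2)$ maps isomorphically to $\pi_2^s=\pi_2(SG)$, and the claim follows.

Now let $z\in[K,G/TOP]$. Since $\cT(K)=0$, we have $z=j(g)$ for some $g$. As $SG_3\to SG$ is $2$-connected, the section $\beta g$ of $\mathcal F$ lifts over the $2$-skeleton $K^{(2)}$, up to homotopy, to a section $f$ of $SG(E)$. The obstruction to extending $f$ over a $3$-cell lies in $\pi_2(SG_3)$. Its image in $\pi_2(SG)$ is zero, because $\beta g$ extends. So it vanishes, and $f$ extends to an element of $\aut(E)$.

The classes $j\sigma(f)$ and $z$ agree on $K^{(2)}$. They are equal, because $H^2(K;\Z/2)\to H^2(K^{(2)};\Z/2)$ is injective. Thus $j\sigma$ is onto and $E$ is Borel.

(b) The group $H^4(K;\Z)$ is $\Z$ or $\Z/2$. So $\cT(K)\ne0$ by Theorem~\ref{the:T}(c), and Theorem~\ref{the:main}(b) applies.
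\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:high}]
(a) The group $H^k(K;\Z)$ is $\Z$ or $\Z/2$, and $H^k(K;\Z/2)\neq0$. Now use Theorem~\ref{the:main}(b) and condition (i) of Theorem~\ref{the:T}(b).

(b) We combine Theorem~\ref{the:main}(c), Theorem~\ref{the:T}(c) and the duality $H^4(K;\Z)\cong H_{k-4}(K;\Z)$. It remains to see that for $k=5,6$ the condition $3\cdot H_{k-4}(K;\Z)=0$ forces $x^2=0$ for all $x\in H^2(K;\Z/2)$.

For $k=5$ we have $H^4(K;\Z/2)\cong H_1(K;\Z/2)=0$. For $k=6$ the torsion subgroup of $H^3(K;\Z)$ is isomorphic to that of $H_2(K;\Z)$, and so has odd order. Hence $x$ lifts to an integral class. The square of this class lies in the group $H^4(K;\Z)$ of odd order, and reduces to zero mod $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:example}]
The manifold $K=\Sigma\times\Sigma$ is non-positively curved, so Theorem~\ref{the:main} applies to $E=K\times S^d$. Degree one maps $\Sigma\to S^3$ give a homology equivalence $K\to S^3\times S^3$. It becomes a homotopy equivalence after one suspension. So it induces isomorphisms on the groups of homotopy classes of maps into the loop spaces $SG_{d+1}$ and $G/TOP$.

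We conclude that $[K,G/TOP]\cong\pi_6(G/TOP)=\Z/2$. We also conclude that $\aut(E)=[K,SG_{d+1}]$ is generated by classes pulled back from the two factors $S^3$ and from the top cell $S^6$. Since $j\sigma$ is a homomorphism and $\pi_3(G/TOP)=0$, we obtain
\[
\cB(E)\cong\coker\bigl(\pi_6(SG_{d+1})\to\pi_6(G/TOP)\bigr).
\]

The element $\nu^2\in\pi_6^s$ has Kervaire invariant one. It is the stabilization of $\nu_4\circ\nu_7\in\pi_{10}(S^4)=\pi_6(SF_4)$. So the cokernel is zero for $d\ge4$.

For $d\le3$ the map factors through $\pi_6(SG_4)$. Quaternion multiplication splits the fibration $SF_3\to SG_4\to S^3$, so that
\[
\pi_6(SG_4)\cong\pi_6(S^3)\oplus\pi_9(S^3).
\]
The first summand comes from $SO(4)$ and maps to zero in $\pi_6(G/TOP)$. The second is $\Z/3$ \cite{To}. So the cokernel is $\Z/2$.
\end{proof}

\section{Vanishing Homotopy up to the Middle Dimension}\label{sec:middle}

Finally we prove Theorem~\ref{the:middle} and Corollary~\ref{cor:kervaire}.

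\begin{proof}[Proof of Theorem~\ref{the:middle}]
Put $X=B\pi$ and $m=\lfloor n/2\rfloor$. The classifying map $c\colon M\to X$ is $(m+1)$-connected and $k\le m$. So there is a map $s\colon X\to M$ with $cs\simeq\id$. We regard $c$ as an inclusion.

We claim that $(X,M)$ is a Poincar\'e pair of dimension $n+1$. Since $k<n$, there is a unique class $\mu\in H_{n+1}(X,M;\Z)$ with boundary $[M]$. For a $\Z\pi$-module $\Lambda$ consider the square
\[
\begin{CD}
H^i(X;\Lambda)@>>>H^i(M;\Lambda)\\
@V{\cap\mu}VV @V{\cong}V{\cap[M]}V\\
H_{n+1-i}(X,M;\Lambda)@>>>H_{n-i}(M;\Lambda),
\end{CD}
\]
which commutes up to sign. If $i\le m$, the upper map is bijective by the connectivity of $c$, and the lower map is bijective because $n-i>k$. If $i>m$, both groups on the left vanish, because $i>k$ and $n+1-i\le m+1$. So $\cap\mu$ is always bijective, and the claim follows.

The Spivak fibration $\nu_X$ of this pair satisfies $\nu_X\simeq s^*c^*\nu_X\simeq s^*\nu_M$. So it has a topological reduction. By the $\pi$-$\pi$ theorem, $(X,M)$ is homotopy equivalent to a compact manifold with boundary $(W,M_1)$. Composition with the homotopy equivalence $M_1\to M$ identifies $\cS(M_1)$ with $\cS(M)$ and $\cB(M_1)$ with $\cB(M)$. By Theorem~\ref{the:boundary} we get $\cS(M)\cong[X,G/TOP]$. It remains to show that $\rho(\hoaut(M_1))$ is all of $j[X,SG]$.

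Replace $c$ by a fibration $p\colon P\to X$ with a section. Its fiber is homotopy equivalent to $\widetilde M$. For $i>0$ we have
\[
H_i(\widetilde M;\Z)\cong H_{i+1}(X,M;\Z\pi)\cong H^{n-i}(X;\Z\pi),
\]
which vanishes for $i<d:=n-k$. So the fiber is $(d-1)$-connected. The pair $(P,X)$ has the homotopy type of a relative complex of dimension $n$, and $n\le2d-1$ because $2k<n$.

By Lemma~\ref{lem:freud}, for every $g\in[X,SG]$ there is a fiber homotopy equivalence $f$ of $P$ which is stably multiplication by $g$. It induces the identity on $\pi$ up to conjugation, since $pf=p$. By Lemma~\ref{lem:normal} it defines an element of $\hoaut(M_1)$ with $\rho(f)=j(g)$. Hence $\cB(M)\cong\cT(X)$. For $k\le3$ this group is zero by Theorem~\ref{the:T}(c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kervaire}]
By Leary's metric Kan--Thurston theorem \cite[Theorem A]{Le}, there are a finite locally CAT(0) cubical complex $X$ and a homology equivalence $X\to Y$. The complex $X$ is aspherical, and $\pi_1(X)$ satisfies the Farrell--Jones Conjecture \cite{BL}. The map $X\to Y$ is a stable homotopy equivalence, so $\cT(X)\cong\cT(Y)$.

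Let $k=\dim X$ and $n>\max(2k,4)$. Embed $X$ in $\R^{n+1}$, and let $M$ be the boundary of a regular neighborhood $W$. By general position $(W,M)$ is $(n-k)$-connected. Hence $\pi_i(M)\cong\pi_i(X)$ for $i\le n/2$, and Theorem~\ref{the:middle} gives $\cB(M)\cong\cT(Y)$. For $Y=S^m$ apply Theorem~\ref{the:T}(d).
\end{proof}

\end{document}
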